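# Minor-Free Separators in Logarithmic Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A *balanced separator* of an $n$-vertex graph is a vertex set whose removal leaves no component with more than $2n/3$ vertices. Alon, Seymour, and Thomas proved that graphs excluding a fixed minor have balanced separators of size $O(\sqrt n)$. We show that such a separator can be found by a randomized polynomial-time algorithm with $O(\log n)$ bits of working memory. The size is optimal up to a constant factor, the degrees are arbitrary, and no embedding or decomposition has to be supplied. A deterministic variant needs $\widetilde O(\log n)$ bits. The polynomial-time separator algorithm used in earlier work on small-space reachability takes $\widetilde O(\sqrt n)$ bits and is confined to planar graphs.

The same tools apply to region growing in general graphs. Given edge lengths, capacities, and a bound $\Delta$, we compute in randomized logarithmic space a partition into parts of diameter at most $\Delta$ that attains the optimal Leighton–Rao bound on the capacity of the cut edges. Neither algorithm computes a distance.

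## 1 Introduction

Divide-and-conquer algorithms on graphs usually begin by splitting the input, either into parts with few vertices or into parts of small diameter. This is particularly useful when memory is scarce, since the parts can be processed one after the other. The benefit is lost, however, if finding the parts already takes a lot of space.

We study both kinds of splitting in the standard model of space complexity. The input is read-only, the output is write-only, and only the work tape is counted. A *randomized logspace* algorithm uses $O(\log n)$ bits, runs in polynomial time, and reads each random bit once.

### 1.1 Separators for Minor-Free Graphs

Lipton and Tarjan [LT79] showed that planar graphs have balanced separators of size $O(\sqrt n)$. Alon, Seymour, and Thomas [AST90] extended this to $K_h$-minor-free graphs for every fixed $h$. Square grids show that the bound is tight.

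The known constructions meet two obstacles in small space. The combinatorial ones rely on breadth-first search, and computing distances is NL-complete even in undirected graphs [Tan07]. The spectral ones find a sparse cut that may be very unbalanced. They reach balance only after a growing number of adaptive rounds, each of which adds to the space.

For planar graphs, Imai, Nakagawa, Pavan, Vinodchandran, and Watanabe [INP+13] compute separators in polynomial time and $\widetilde O(\sqrt n)$ space. Logarithmic space is known to suffice when the treewidth is bounded [EJT10]. As far as we know, the following has remained open.

**Question.** *Can balanced separators of size $O(\sqrt n)$ in minor-free graphs be computed in logarithmic space?*

We show that they can if the algorithm may toss coins.

**Theorem 1.** *For every fixed $h$, there is a randomized logspace algorithm that, given a $K_h$-minor-free graph with $n$ vertices, outputs with probability at least $1-1/n$ a balanced separator of size $O(\sqrt n)$. Such a separator can also be computed deterministically in space $\widetilde O(\log n)$.*

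Here $\widetilde O(\log n)$ stands for $\log n\cdot(\log\log n)^{O(1)}$. We make no attempt to optimize the dependence on $h$.

Randomness serves only to estimate transition probabilities of random walks to inverse-polynomial accuracy. The algorithm therefore becomes deterministic, still with $O(\log n)$ bits, if the promise version of BPL equals that of L. A recent preprint [Ope26] announces $\mathsf L=\mathsf{BPL}$. None of our statements depends on it.

### 1.2 Low-Diameter Decompositions

Let the edges of a graph have lengths $\ell(e)$ and capacities $c(e)$, and put $\mathrm{Vol}=\sum_e c(e)\ell(e)$. Region growing [Awe85, LR99] partitions the vertices into parts of diameter at most $\Delta$ while cutting edges of total capacity $O(\mathrm{Vol}\cdot\log(n)/\Delta)$. Expanders show that the logarithm is necessary. The procedure removes one ball after another, and its parallel counterpart [MPX13] still needs shortest paths. We obtain the same bound without them.

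**Theorem 2.** *Let $G$ be an undirected graph with $n$ vertices whose lengths and capacities are polynomially bounded positive integers, and let $\Delta$ be a positive integer. In randomized logspace, one can compute with probability at least $1-1/n$ a partition of the vertices such that*

- *any two vertices in the same part have distance at most $\Delta$ in $G$,*
- *the edges between different parts have total capacity $O(\mathrm{Vol}\cdot\log(n)/\Delta)$.*

*Such a partition can also be computed deterministically in space $\widetilde O(\log n)$.*

The guarantee concerns the given capacities. We do not bound the probability with which an individual edge is cut.

### 1.3 Related Work

**Separator algorithms.** Most work on minor-free separators addresses the running time or the dependence on $h$; see [PRS94, KR10, Wul11]. Gazit and Miller [GM87] gave a parallel algorithm for planar graphs, on which [INP+13] builds. Chakraborty et al. [CPT+14] obtained sublinear-space reachability algorithms for minor-free graphs, assuming that a structural decomposition is part of the input.

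**Spectral partitioning.** Spielman and Teng [ST07] proved that spectral methods find small separators in planar graphs of bounded degree. Biswal, Lee, and Rao [BLR10] and Kelner, Lee, Price, and Teng [KLPT11] established the corresponding eigenvalue bounds for excluded minors. Our analysis uses a metric constructed in [KLPT11]. Orecchia, Sachdeva, and Vishnoi [OSV12] find balanced cuts with $O(\log n)$ adaptive rounds of heat kernel computations. We can afford only a constant number of such rounds.

**Borrowed tools.**

- The entropy inequality in Lemma 3 comes from the theory of harmonic functions; see Erschler and Karlsson [EK10] and Benjamini, Duminil-Copin, Kozma, and Yadin [BDKY15].
- Lemma 4 is a form of correlated sampling [Bro97, KT02] with limited independence [Ind01].
- Rounding vectors with 4-wise independent signs appears in work of Alon and Naor [AN06].
- Lemma 10 uses matrix multiplicative weights [AK07].
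- The case distinction in Section 6 resembles that of Arora, Barak, and Steurer [ABS10] between low threshold rank and small non-expanding sets.

### 1.4 Organization of the Paper

Section 2 outlines the proofs and Section 3 fixes notation. Section 4 turns random walks into partitions and gives the algorithm for Theorem 2. Section 5 finds separators that are too large by a factor $\sqrt{\log n}$, and Section 6 removes this factor. Section 7 explains how the walk probabilities are estimated. Section 8 completes the proof of Theorem 1.

## 2 Technical Overview

### 2.1 Losing a Factor $\sqrt{\log n}$

We map each vertex $v$ to the unit vector $\Psi_t(v)$ whose coordinates are the square roots of the $t$-step transition probabilities from $v$. If adjacent vertices are mapped far apart on average, the next step of the walk gains entropy. The entropy never exceeds $\ln n$, so the map is smooth at most times.

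We use a Metropolis walk, in which an edge has conductance inverse to the larger degree of its endpoints. This choice has two effects. In a minor-free graph, the walk needs $\Omega(n)$ steps to mix, whatever the degrees are. Moreover, a cut edge can be charged to its endpoint of larger degree, and the resulting bound involves only the *sum* of the degrees, which is $O(n)$. Cutting the embedding with a hyperplane then gives a separator of size $O(\sqrt{n\log n})$.

### 2.2 Removing the Loss

Call a vertex *diffuse* if the walk started there spreads over a $1/\mathrm{polylog}(n)$ fraction of the graph. We distinguish whether a typical walk reaches a diffuse vertex within $\Theta(n)$ steps.

If it does, every slowly varying function can be approximately reconstructed from its values at $\mathrm{polylog}(n)$ sampled vertices. Finding suitable values is a small optimization problem. It still takes many adaptive rounds, but each of them now costs only $(\log\log n)^{O(1)}$ bits.

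If it does not, the probability of avoiding the diffuse vertices is itself a smooth function. One of its level sets is large, has a boundary of size $O(\sqrt n)$, and contains no diffuse vertex. This set may be almost the entire graph. In that event, we break it into tiny components by deleting $O(\sqrt{n\log n})$ vertices, and we contract most of the components. The resulting minor is cheaper to separate by more than a factor $\sqrt{\log n}$, so the lossy algorithm suffices for it.

## 3 Preliminaries

Graphs are simple and undirected. We fix $h\ge3$ and let all hidden constants depend on it. The number $n$ of vertices is assumed to be sufficiently large. There is a constant $d=d(h)$ such that every $K_h$-minor-free graph on $N$ vertices has at most $dN$ edges [Mad67]. Connected components can be computed in logarithmic space [Rei08].

**Separations.** A *weighted graph* $(H,w)$ has positive integer vertex weights with sum $W\le n$. We write $\mu(v)=w(v)/W$. If no weights are mentioned, they all equal 1.

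A *separation* is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. It is *$\alpha$-balanced* if $\mu(A),\mu(B)\ge\alpha$.

**Energy.** The *owner* of an edge is its endpoint of larger degree, with ties broken by index. If $v$ owns $uv$, the *conductance* of the edge is $c(uv)=1/\deg(v)$. The conductances at any vertex sum to at most 1. For a map $F$ from $V(H)$ to a Euclidean space, define
$$\mathcal E(F)=\sum_{uv\in E(H)}c(uv)\,\|F(u)-F(v)\|^2,\qquad \operatorname{Var}(F)=\tfrac12\sum_{u,v}\mu(u)\mu(v)\,\|F(u)-F(v)\|^2 .$$
Let $\sigma_F(v)^2$ be the sum of $\|F(u)-F(v)\|^2$ over the edges $uv$ owned by $v$. Then $\mathcal E(F)=\sum_v\sigma_F(v)^2/\deg(v)$, where isolated vertices are omitted. The Cauchy–Schwarz inequality gives
$$\sum_v\sigma_F(v)\le\sqrt{2|E(H)|\cdot\mathcal E(F)}.\tag{1}$$

**The Metropolis walk.** The walk on $(H,w)$ moves from $u$ to a neighbor $v$ with probability $P(u,v)=c(uv)/(2w(u))$ and otherwise stays at $u$. It is reversible with respect to $\mu$. It is also *lazy*, meaning $P(u,u)\ge1/2$, so the eigenvalues of $P$ lie in $[0,1]$.

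For real functions on the vertices, we use the inner product of $L^2(\mu)$ and write $\|\cdot\|_\mu$ for its norm. We have $\langle f,(I-P)f\rangle=\mathcal E(f)/(2W)$. For $x\in[0,1]$ and integers $t\ge1$, it holds that $(1-x^t)^2\le t(1-x)$ and $x^{2t}(1-x)\le1/(2t)$. Therefore
$$\|f-P^tf\|_\mu^2\le\frac{t\,\mathcal E(f)}{2W}\qquad\text{and}\qquad\mathcal E(P^tf)\le\frac Wt\,\|f\|_\mu^2.\tag{2}$$

**Walk algorithms.** A *walk algorithm* consists of a constant number of phases. Each phase is a deterministic logspace computation on the input and the results of earlier phases. It may request polynomially many transition probabilities of Markov chains with polynomially many states and steps. These are supplied to the next phase with additive error $n^{-\kappa}$, for a constant $\kappa$ of our choice. The output must be correct for all estimates within that error. Section 7 shows how to execute walk algorithms in small space.

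All other real numbers are also computed to inverse-polynomial precision. For large $\kappa$, this changes the norms, variances, and energies below by $o(1)$, which the stated bounds absorb. We mention precision again only where it affects a definition.

Several proofs use a random seed of $O(\log n)$ bits or a random threshold. The algorithm tries all of the polynomially many outcomes and keeps one that meets the claimed bounds.

## 4 Partitions from Random Walks

For a Markov chain $P$, let $\Psi_t(v)$ be the unit vector with coordinates $\Psi_t(v)_x=\sqrt{P^t(v,x)}$.

### 4.1 Smoothness and Rounding

**Lemma 3.** *Let $P$ be a lazy chain on $N$ states that is reversible with respect to $\mu$. Then*
$$\sum_{t\ge0}\ \sum_{\{u,v\}}\mu(u)P(u,v)\,\|\Psi_t(u)-\Psi_t(v)\|^2\le\ln N .$$

*Proof.* Let $s_t$ be the Shannon entropy of $P^t(v,\cdot)$, averaged over $v\sim\mu$. The distribution $P^{t+1}(u,\cdot)$ is the mixture of the $P^t(v,\cdot)$ with coefficients $P(u,v)$. By stationarity and the inequality $\mathrm{KL}(p\,\|\,q)\ge\|\sqrt p-\sqrt q\|^2$,
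$$s_{t+1}-s_t=\sum_{u,v}\mu(u)P(u,v)\,\mathrm{KL}\big(P^t(v,\cdot)\,\|\,P^{t+1}(u,\cdot)\big)\ge\sum_{u,v}\mu(u)P(u,v)\,\|\Psi_t(v)-\Psi_{t+1}(u)\|^2 .$$
For $u\ne v$, we have
$$\tfrac12\|\Psi_t(u)-\Psi_t(v)\|^2\le\|\Psi_t(v)-\Psi_{t+1}(u)\|^2+\|\Psi_t(u)-\Psi_{t+1}(u)\|^2 .$$
Multiply this by $\mu(u)P(u,v)$ and sum over the ordered pairs with $u\neq v$. Since $\sum_{v\ne u}P(u,v)\le P(u,u)$, the $t$-th term in the lemma is at most $s_{t+1}-s_t$. Finally, $s_0=0$ and $s_t\le\ln N$. ∎

For the Metropolis walk, it follows that for every integer $T\ge1$ there is a time $0\le t<T$ with
$$\mathcal E(\Psi_t)\le\frac{2W\ln n}{T}.\tag{3}$$

The next lemma assigns labels to vectors so that close vectors tend to get the same label. It treats all neighbors of a vertex together, which matters at vertices of high degree.

**Lemma 4.** *Let $\beta>0$ be a constant and let $M\ge4N/\beta$ be an integer. Let $\Phi$ map vertices to nonnegative vectors in $\mathbb R^N$ with $\beta\le\|\Phi(v)\|^2\le1$. From a random seed of $O(\log M)$ bits, one can compute in logarithmic space labels $\lambda(v)\in[N]$ with the following properties.*

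1. *For every $v$, we have $\Phi(v)_{\lambda(v)}^2\ge1/M$.*
2. *Let $v$ be a vertex, $Y$ a set of vertices, and $\sigma^2=\sum_{u\in Y}\|\Phi(u)-\Phi(v)\|^2$. The probability that $\lambda(u)\neq\lambda(v)$ for some $u\in Y$ is $O(\sigma+N/M)$.*

*Proof.* Put $A_v=\{(x,i)\in[N]\times[M]: i\le M\Phi(v)_x^2\}$. Then $|A_v|\ge\beta M-N\ge\beta M/2+1$. Choose a 5-wise independent hash function from $[N]\times[M]$ to $\{0,\dots,p-1\}$, where $p$ is a prime between $NM$ and $2NM$. Sort the pairs by hash value, breaking ties in a fixed way. Let $\lambda(v)$ be the first coordinate of the earliest pair in $A_v$. This gives the first property.

For a nonempty set $A$ of pairs and $y\notin A$, we claim that $y$ precedes all of $A$ with probability at most $5/|A|$. Condition on $y$ having hash value $j$. The number of elements of $A$ with a smaller value has mean $m=j|A|/p$ and fourth central moment at most $m+3m^2$. It therefore vanishes with probability at most $\min(1,4/m^2)$. Averaging over $j$ gives at most
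$$\frac1p+\frac1{|A|}\int_0^\infty\min(1,4/m^2)\,dm\le\frac5{|A|}.$$

If $\lambda(u)\ne\lambda(v)$, some $y\in A_u\triangle A_v$ precedes all of $A_v\setminus\{y\}$. Let $\delta_x=\max_{u\in Y}|\Phi(u)_x-\Phi(v)_x|$, so that $\|\delta\|\le\sigma$. The union of the sets $A_u\triangle A_v$ over $u\in Y$ has size at most
$$\sum_x\big(2M\delta_x(2\Phi(v)_x+\delta_x)+2\big)\le2M(2\sigma+\sigma^2)+2N .$$
We may assume $\sigma\le1$. A union bound proves the second property. ∎

### 4.2 Low-Diameter Decompositions

We use the Carne–Varopoulos bound [Car85]. For a reversible chain, it states that
$$P^t(v,x)\le2\sqrt{\mu(x)/\mu(v)}\,\exp\big(-\operatorname{dist}(v,x)^2/(2t)\big),$$
where the distance is taken in the graph of possible transitions.

**Lemma 5.** *A partition as in Theorem 2 can be computed by a walk algorithm.*

*Proof.* Make each isolated vertex a part of its own. Replace every edge $e$ by a path of $\ell(e)$ unit-length edges of capacity $c(e)$. The new graph has $N=n^{O(1)}$ vertices and total capacity $\mathrm{Vol}$. If $\Delta\ge N$, output the connected components.

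Otherwise, consider the lazy walk that picks edges in proportion to their capacity. It satisfies $\mu(u)P(u,v)=c(uv)/(4\,\mathrm{Vol})$. Let $T=\lceil\varepsilon\Delta^2/\log n\rceil$ for a small constant $\varepsilon>0$. By Lemma 3 and Cauchy–Schwarz, some $t<T$ satisfies
$$\sum_{uv}c(uv)\,\|\Psi_t(u)-\Psi_t(v)\|\le2\,\mathrm{Vol}\sqrt{\ln(N)/T}=O(\mathrm{Vol}\cdot\log(n)/\Delta).$$
Apply Lemma 4 to $\Psi_t$ with $\beta=1/2$ and $M=8N^2$, and group the vertices by label. The expected capacity of the cut edges is $O(\mathrm{Vol}\cdot\log(n)/\Delta)$.

With sufficiently precise estimates, $P^t(v,\lambda(v))\ge1/(2M)$ for every vertex and every seed. The Carne–Varopoulos bound gives $\operatorname{dist}(v,\lambda(v))^2=O(t\log n)$, which is at most $\Delta^2/4$ if $\varepsilon$ is small. Every choice of $t<T$ and of the seed thus respects the diameter bound. We take the cheapest partition and restrict it to the original vertices. ∎

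## 5 Separators of Nearly Optimal Size

### 5.1 A Slowly Varying Function

We need two known results on $K_h$-minor-free graphs. Both enter only the analysis. The first is the bound on spreading weights of Kelner, Lee, Price, and Teng, specialized to sets of linear size. The second is the padded decomposition of Klein, Plotkin, and Rao.

**Theorem 6** ([KLPT11]; [KPR93, FT03]). *There are constants $\delta,\rho>0$ such that the following holds for every connected $K_h$-minor-free graph with a sufficiently large number $N$ of vertices.*

1. *There are numbers $\omega(v)\ge0$ with $\sum_v\omega(v)^2=1$ such that, under the edge lengths $\omega(u)+\omega(v)$, every set of at least $N/8$ vertices has diameter greater than $\delta$.*
2. *For any nonnegative edge lengths, there is a random partition into parts of diameter at most $\delta$ in which each ball of radius $\rho$ lies in a single part with probability at least $1/2$.*

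**Lemma 7.** *There are constants $0<\alpha_0\le\tau$ with the following property. Let $(H,w)$ be $K_h$-minor-free with $\mu(v)\le\alpha_0$ for all $v$, and put $T=\lfloor\tau W\rfloor$. Then there is a function $f\colon V(H)\to[0,1]$ such that $\operatorname{Var}(f)\ge1/256$ and $\|f-P^tf\|_\mu\le1/200$ for all $t\le2T$.*

*Proof.* Connect the components of $H$ by bridges and attach $w(v)-1$ leaves to each vertex $v$. Call $v$ together with these leaves the *fiber* of $v$. The new graph is $K_h$-minor-free and has $W\ge1/\alpha_0$ vertices. Give it the lengths from Theorem 6.

There is a partition into parts of diameter at most $\delta$ in which at least $W/2$ vertices have their $\rho$-ball inside their part. Call these vertices padded. Every part has fewer than $W/8$ vertices, so the parts can be divided into two groups with at least $W/8$ padded vertices each. Padded vertices in different groups are at distance more than $\rho$.

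Discard every fiber that contains a vertex with $\omega\ge\rho/8$. There are at most $64/\rho^2$ such fibers. For $\alpha_0\le\rho^2/1024$, they contain at most $W/16$ vertices. In the fiber of any other $v$, all vertices are within distance $\rho/4$ of $v$. We obtain sets $A,B\subseteq V(H)$ at distance at least $\rho/2$ with $\mu(A),\mu(B)\ge1/16$.

Let $f(v)=\min(1,2\operatorname{dist}(v,A)/\rho)$. This function is 0 on $A$ and 1 on $B$, so $\operatorname{Var}(f)\ge1/256$. Since the conductances at a vertex sum to at most 1,
$$\mathcal E(f)\le\frac8{\rho^2}\sum_{uv\in E(H)}c(uv)\big(\omega(u)^2+\omega(v)^2\big)\le\frac8{\rho^2}.$$
For small enough $\tau$, the claim follows from (2). ∎

The condition $\alpha_0\le\tau$ ensures that $T\ge1$ and $T=\Theta(W)$.

### 5.2 From Embeddings to Separations

The next lemma allows us to keep an independent set $R$ out of the separator. Its vertices will later represent contracted subgraphs.

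**Lemma 8.** *Let $(H,w)$ be a weighted graph and $R$ an independent set. Let $F$ be a map into a Euclidean space of polynomial dimension such that $\|F(v)\|=O(1)$ for all $v$ and $\operatorname{Var}(F)=\Omega(1)$. Given $F$, one can compute in logarithmic space an $\Omega(1)$-balanced separation $(A,B)$ with $A\cap B\cap R=\emptyset$ and order*
$$O\Big(\sqrt{\mathcal E(F)\cdot\big(|E(H)|+\textstyle\sum_{v\in R}\deg(v)^2\big)}\Big).$$

*Proof.* Let $C\ge1$ and $\gamma>0$ be constants with $\|F(v)\|\le C$ and $\operatorname{Var}(F)\ge\gamma$. Choose a vector $\xi$ of 4-wise independent uniform signs and a uniform threshold $\theta\in[-8C,8C]$. Put $f(v)=\langle\xi,F(v)\rangle$ and $S=\{v:f(v)>\theta\}$.

For each edge leaving $S$, put its owner into a set $X$. If the owner lies in $R$, take the other endpoint instead. Then $(S\cup X,\,(V(H)\setminus S)\cup X)$ is a separation of order $|X|$, and $X$ avoids $R$.

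For $v\notin R$, the probability that some edge owned by $v$ is cut is $O(\mathbb E\max_u|f(u)-f(v)|)$, where the maximum ranges over the edges $uv$ owned by $v$. By Jensen's inequality, this is $O(\sigma_F(v))$. For $v\in R$, the expected number of cut edges owned by $v$ is $O(\sqrt{\deg(v)}\,\sigma_F(v))$. By Cauchy–Schwarz, $\mathbb E|X|$ obeys the claimed bound.

Now draw $u,v\sim\mu$ independently. With probability at least $\gamma/(4C^2)$, we have $\|F(u)-F(v)\|^2\ge\gamma$. Fix such a pair. The fourth moment of $f(u)-f(v)$ is at most three times the square of its second moment. The Paley–Zygmund inequality thus gives $|f(u)-f(v)|\ge\sqrt\gamma/2$ with probability at least $3/16$. By Chebyshev's inequality, both values lie in $[-8C,8C]$ except with probability at most $1/32$. When both events occur, $\theta$ falls between the two values with constant probability.

Hence $\mathbb E[\mu(S)(1-\mu(S))]=\Omega(1)$, and the separation is $\Omega(1)$-balanced with constant probability. Conditioning on this event increases $\mathbb E|X|$ by at most a constant factor. ∎

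**Lemma 9.** *Let $(H,w)$ be $K_h$-minor-free with $\mu(v)\le\alpha_0$ for all $v$, and let $R$ be an independent set. A walk algorithm computes an $\Omega(1)$-balanced separation $(A,B)$ with $A\cap B\cap R=\emptyset$ and order*
$$O\Big(\sqrt{\big(|V(H)|+\textstyle\sum_{v\in R}\deg(v)^2\big)\log n}\Big).$$

*Proof.* Take $T$ and $f$ from Lemma 7, and let $t<T$ minimize $\mathcal E(\Psi_t)$. This energy is $O(\log n)$ by (3). The standard deviation of $P^tf$ is at least $1/16-1/200\geq 1/32$. Moreover,
$$|P^tf(u)-P^tf(v)|\le\|P^t(u,\cdot)-P^t(v,\cdot)\|_1\le2\|\Psi_t(u)-\Psi_t(v)\|.$$
It follows that $\operatorname{Var}(\Psi_t)=\Omega(1)$. Apply Lemma 8 to $\Psi_t$ and use $|E(H)|\le d|V(H)|$. ∎

## 6 Separators of Optimal Size

In this section, $G=(V,E)$ is a $K_h$-minor-free graph with $n$ vertices of weight 1. Its Metropolis matrix $P$ is symmetric and hence doubly stochastic. We set
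$$T=\lfloor\tau n\rfloor,\qquad Q=\lceil\log^4n\rceil,\qquad\eta=10^{-6}.$$
By (3), we can fix $t<T$ with $\mathcal E(\Psi_t)=O(\log n)$. Define the truncated embedding $\Phi$ by
$$\Phi(v)_x=\max\big(0,\ \Psi_t(v)_x-\sqrt{Q/n}\big).$$
Truncation does not increase distances, so $\mathcal E(\Phi)=O(\log n)$.

A vertex is *diffuse* if the computed value of $\|\Phi(v)\|^2$ is at most $\eta$. Let $D$ be the set of diffuse vertices. The true value is then at most $2\eta$ on $D$ and at least $\eta/2$ outside $D$.

Let $g(v)$ be the probability that the walk from $v$ avoids $D$ at all times $0,\dots,T$, and let $\bar g$ be the average of $g$ over $V$. We treat the cases $\bar g\le\eta$ and $\bar g>\eta$ separately.

### 6.1 Walks That Reach a Diffuse Vertex

We begin with the small optimization problem to which this case reduces.

**Lemma 10.** *Let $B$ be a symmetric $q\times q$ matrix with $0\preceq B\preceq I$, where $q$ is sufficiently large. Suppose that some $a\in[-1,1]^q$ has $a^\top Ba=\Omega(q)$. Given $B$ but not $a$, one can deterministically compute in space $O(\log^3q)$ vectors $y_1,\dots,y_q\in\mathbb R^q$ with $\|y_j\|=O(1)$ and $\sum_{i,j}B_{ij}\langle y_i,y_j\rangle=\Omega(q)$. Only $O(\log q)$ bits of each entry of $B$ are read.*

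*Proof.* Round the entries of $B$ symmetrically with error at most $q^{-2}$, add $I/q$, and divide by 2. This preserves the hypotheses, and the conclusion for the new matrix implies it for the old one. We may therefore assume that the entries have $O(\log q)$ bits. Let $a^\top Ba\ge\gamma q$, and put $C=16/\gamma^2$ and $K=\lceil4\ln(q)/\gamma\rceil$.

Starting from $L_0=0$, do the following for $k=0,\dots,K-1$.

1. Let $Z_k=\exp(L_k)/\operatorname{tr}\exp(L_k)$.
2. Choose a set $J_k$ that contains every $j$ with $Z_k(j,j)>2C/q$ and no $j$ with $Z_k(j,j)\le C/q$.
3. Let $\Pi_k$ be the projection that zeroes the coordinates in $J_k$. Put $B_k=\Pi_kB\Pi_k$ and $L_{k+1}=L_k+B_k$.

Since $|J_k|\le q/C$, we have
$$a^\top B_ka\ge\gamma q-2\|a\|\,\|a-\Pi_ka\|\ge\gamma q/2 .$$
Hence $L_K$ has an eigenvalue of at least $K\gamma/2$. On the other hand, the Golden–Thompson inequality and $\exp(B_k)\preceq I+2B_k$ give
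$$\operatorname{tr}\exp(L_{k+1})\le\big(1+2\operatorname{tr}(Z_kB_k)\big)\operatorname{tr}\exp(L_k).$$
Together, these yield $K\gamma/2\le\ln q+2\sum_k\operatorname{tr}(Z_kB_k)$. Some $k$ therefore has $\operatorname{tr}(Z_kB_k)\ge\gamma/8$. For this $k$, let $y_j$ be the $j$-th row of $\sqrt q\,\Pi_kZ_k^{1/2}$. Then $\|y_j\|^2\le2C$ and
$$\sum_{i,j}B_{ij}\langle y_i,y_j\rangle=q\operatorname{tr}(Z_kB_k)\ge\gamma q/8 .$$

The entries of $L_k$ have $O(\log q)$ bits and its norm is $O(\log q)$. Hence $O(\log q)$ terms of the Taylor series give $\exp(L_k)$ and $\exp(L_k/2)$ to precision $1/\mathrm{poly}(q)$. One round thus takes space $O(\log^2q)$. Composing the $K$ rounds, with intermediate results recomputed on demand, takes space $O(\log^3q)$. ∎

**Lemma 11.** *If $\bar g\le\eta$, a walk algorithm computes an $\Omega(1)$-balanced separation of $G$ of order $O(\sqrt n)$.*

*Proof.* Define $k(v,x)=\min(nP^{2T}(v,x),\,4Q)$. We first show that little probability is lost in this truncation, namely
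$$\frac1{n^2}\sum_{v,x}k(v,x)\ge1-9\eta .\tag{4}$$
Let $u\in D$. If $P^t(u,x)>4Q/n$, then $\Phi(u)_x^2\ge P^t(u,x)/4$. These entries therefore sum to at most $8\eta$. The other entries are bounded by $4Q/n$, and this bound survives both multiplication by a doubly stochastic matrix and averaging. Now condition the walk from $v$ on the time $i\le T$ and the place $u$ of its first visit to $D$. Since $i+t\le2T$, we obtain $\frac1n\sum_xk(v,x)\ge(1-g(v))(1-8\eta)$. This proves (4).

Take $f$ from Lemma 7 and put $f'(v)=\frac1n\sum_xk(v,x)f(x)$. The function $P^{2T}f-f'$ has values in $[0,1]$ and, by (4), mean at most $9\eta$. Hence
$$\|f-f'\|_\mu\le1/200+3\sqrt\eta .$$

**Sampling.** Let $q=\lceil16Q/\eta\rceil$ and let $p$ be a prime between $n$ and $2n$. Regard $V$ as a subset of $\mathbb F_p$, and set $k(v,x)=f(x)=0$ for $x\notin V$. Draw pairwise independent uniform $x_1,\dots,x_q\in\mathbb F_p$, and define
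$$U(v,j)=\frac{p}{nq}\,k(v,x_j),\qquad a_j=f(x_j).$$
The value $(Ua)(v)$ has mean $f'(v)$, and the sum of row $v$ has mean at most 1. Both are averages of $q$ pairwise independent variables in $[0,8Q]$ with mean at most 1. Their variances are thus at most $8Q/q\le\eta/2$.

Replace by zero every row of $U$ whose sum exceeds 2. A given row is affected with probability at most $\eta/2$. For the modified matrix, we therefore have $\mathbb E\|Ua-f'\|_\mu^2\le\eta$. Fix a seed with $\|Ua-f'\|_\mu^2\le\eta$, and let $Y=P^TU$, the product of the $T$-th power of $P$ with $U$. Then
$$\|Ya-f\|_\mu\le\|Ua-f\|_\mu+\|P^Tf-f\|_\mu\le\frac2{200}+4\sqrt\eta<\frac1{32}.$$
Consequently, $\operatorname{Var}(Ya)\ge1/1024$.

**Finding coefficients.** The algorithm knows $Y$ but not $a$. The matrix $Y$ is nonnegative, with row sums at most 2 and column sums at most $2n/q$. By Cauchy–Schwarz, $\|Yb\|_\mu^2\le4\|b\|^2/q$ for all $b\in\mathbb R^q$. Let $B$ be the symmetric matrix with
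$$b^\top Bb=\tfrac q4\operatorname{Var}(Yb).$$
Then $0\preceq B\preceq I$ and $a^\top Ba=\Omega(q)$. Apply Lemma 10 to $B$. Its workspace is $O((\log\log n)^3)$. Whenever it needs a bit of $B$, we recompute that bit on a separate tape of length $O(\log n)$.

Define $F_0(v)=\sum_jU(v,j)y_j$ and $F(v)=\sum_jY(v,j)y_j$. Both maps have norm $O(1)$ at every vertex, and
$$\operatorname{Var}(F)=\frac4q\sum_{i,j}B_{ij}\langle y_i,y_j\rangle=\Omega(1).$$
Since $F=P^TF_0$, applying (2) to each coordinate gives $\mathcal E(F)=O(n/T)=O(1)$. Lemma 8 with $R=\emptyset$ yields the separation. The algorithm runs this procedure for every seed, so it does not need to recognize the good one in advance. ∎

### 6.2 Walks That Avoid the Diffuse Vertices

We first show that a slightly oversized set that leaves only tiny components can be traded for a separation of the right order.

**Lemma 12.** *Let $G'$ be a $K_h$-minor-free graph with between $n/2$ and $n$ vertices. Suppose we are given a set $Z$ of size $O(\sqrt{n\log n})$ such that every component of $G'-Z$ has at most $2n/Q$ vertices. Then a walk algorithm computes an $\Omega(1)$-balanced separation of $G'$ of order $O(\sqrt n)$.*

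*Proof.* Let $b=\sqrt n/\log^2n$. A component of $G'-Z$ is *wide* if it has more than $b$ neighbors in $Z$, and *narrow* otherwise. If there are $r$ wide components, contracting them shows that $rb\le d(r+|Z|)$. Thus $r=O(\log^{5/2}n)$, and the wide components contain $O(n/\log^{3/2}n)$ vertices in total.

A *bundle* is a maximal family of narrow components with the same neighborhood. The following standard argument shows that there are $O(|Z|+1)$ bundles. Go through one component from each bundle. If its neighborhood contains two currently non-adjacent vertices, contract the component into one of them. Otherwise, delete it. The final graph on $Z$ is a minor of $G'$ and every contraction adds an edge to it, so there are at most $d|Z|$ contractions. The neighborhoods of the deleted components are distinct cliques of that graph. As the graph is $2d$-degenerate, it has at most $4^d|Z|+1$ cliques.

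Obtain $H$ from $G'$ by replacing each bundle with one vertex adjacent to the bundle's neighborhood. The weight of this vertex is the number of vertices in the bundle. All other vertices have weight 1. The graph $H$ is a minor of $G'$, and the set $R$ of new vertices is independent. We have $\sum_{v\in R}\deg(v)\le d(|R|+|Z|)$, and every vertex of $R$ has degree at most $b$. Hence
$$|V(H)|+\sum_{v\in R}\deg(v)^2=O(n/\log^{3/2}n).$$

If no vertex of $H$ carries more than an $\alpha_0$ fraction of the weight, Lemma 9 gives an $\Omega(1)$-balanced separation of $H$ of order $O(\sqrt n)$. No vertex of $R$ lies on both sides. Expanding the bundles therefore gives a separation of $G'$ with the same order and balance.

Otherwise, some bundle contains more than $\alpha_0n/2$ vertices. Collect its components one at a time until their union $A$ has at least $\alpha_0n/8$ vertices. Since the components are small, $|A|\le\alpha_0n/4$. The separation $(A\cup N(A),\,V(G')\setminus A)$ is $\Omega(1)$-balanced and has order at most $b$. ∎

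**Lemma 13.** *If $\bar g>\eta$, a walk algorithm computes an $\Omega(1)$-balanced separation of $G$ of order $O(\sqrt n)$.*

*Proof.* Let $P_0$ be the principal submatrix of $P$ on $V\setminus D$. Its eigenvalues lie in $[0,1]$. The function $g$ equals $P_0^T\mathbf 1$ on $V\setminus D$ and vanishes on $D$. As in (2),
$$\mathcal E(g)=2n\,\langle\mathbf 1,P_0^{2T}(I-P_0)\mathbf 1\rangle\le n/T=O(1).$$

Choose $\theta$ uniformly in $[\eta/4,\eta/2]$. Let $S=\{v:g(v)>\theta\}$, and let $X$ consist of the owners of the edges leaving $S$. For every $\theta$, we have $S\cap D=\emptyset$ and $|S|\ge\eta n/2$. A vertex $v$ belongs to $X$ with probability $O(\sigma_g(v))$. By (1), some $\theta$ gives $|X|=O(\sqrt n)$.

If $|S|\le n/2$, output $(S\cup X,\,(V\setminus S)\cup X)$. From now on, assume $|S|>n/2$.

Apply Lemma 4 to the restriction of $\Phi$ to $S$, with $\beta=\eta/2$ and $M=n^3$. A vertex $v$ with label $x$ has $P^t(v,x)\ge Q/(2n)$, where the factor 2 allows for estimation errors. The columns of $P^t$ sum to 1, so at most $2n/Q$ vertices share a label.

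Let $Z$ be the set of owners, with respect to $G$, of those edges of $G[S]$ whose endpoints have different labels. Lemma 4 and (1) give
$$\mathbb E|Z|=O\Big(1+\sum_v\sigma_\Phi(v)\Big)=O(\sqrt{n\log n}).$$
Fix a seed that attains this bound. Each component of $G[S]-Z$ carries a single label. Lemma 12 therefore yields an $\Omega(1)$-balanced separation $(A,B)$ of $G[S]$ of order $O(\sqrt n)$.

Since $X$ covers all edges leaving $S$, the pair $(A\cup X\cup(V\setminus S),\ B\cup X)$ is a separation of $G$. It is $\Omega(1)$-balanced and has order at most $|A\cap B|+|X|=O(\sqrt n)$. ∎

## 7 Estimation and Derandomization

The results of a phase of a walk algorithm are too long to store, so later phases have to recompute them. Repeated estimates of the same probability must then agree. We ensure this with the random shifts of Saks and Zhou [SZ99].

For the deterministic variant, we use a theorem of Ahmadinejad, Kelner, Murtagh, Peebles, Sidford, and Vadhan [AKM+20]. In an undirected multigraph of polynomial size, the transition probabilities of walks of polynomial length can be estimated to inverse-polynomial additive error in deterministic space $\widetilde O(\log n)$.

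**Lemma 14.** *Every walk algorithm can be executed in randomized logspace with error probability at most $1/n$. The walk algorithms of this paper can be executed deterministically in space $\widetilde O(\log n)$.*

*Proof.* Suppose a phase requests at most $r=n^{O(1)}$ probabilities with error $2\varepsilon$. Put $J=rn^2$. Draw a shift $s\in\{0,\dots,J-1\}$ for this phase and store it. To answer a request, simulate polynomially many walks, so that the empirical frequency is within $\varepsilon/(4J)$ of the true probability except with probability $2^{-n}$. Round the frequency down to the grid $\varepsilon(\mathbb Z+s/J)$, and replace a negative result by 0.

For each request, at most one shift places a grid point within $\varepsilon/(4J)$ of the true value. With probability at least $1-n^{-2}$, this happens for no request. In that case, all accurate simulations of a request give the same answer.

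Apply this argument to the phases in order, with independent shifts. The requests of each phase are then determined by the input and the earlier shifts. We recompute results on demand, with constant recursion depth. This takes $O(\log n)$ space and polynomial time. A union bound over all phases and simulations proves the first claim.

For the second claim, note that all our chains are reversible, apart from the walk that is stopped at $D$. Rounding the symmetric weights $\mu(u)P(u,v)$ to inverse-polynomial precision turns them into walks on undirected multigraphs, to which [AKM+20] applies.

For the stopped walk, take two copies of $G$ with these weights, including the loops, and identify the two copies of each vertex of $D$. Write $v^+$ and $v^-$ for the copies of $v\notin D$, and $\widehat P$ for the walk on the resulting graph. After its first visit to $D$, the walk is equally likely to be at $x^+$ and at $x^-$. Hence
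$$P_0^T(v,x)=\widehat P^T(v^+,x^+)-\widehat P^T(v^+,x^-),$$
and [AKM+20] applies again. Composing a constant number of phases increases the space by a constant factor. ∎

Lemmas 5 and 14 together prove Theorem 2.

## 8 Proof of Theorem 1

Run the algorithms of Lemmas 11 and 13 on $G$. One of them returns an $\alpha$-balanced separation $(A,B)$ of order $O(\sqrt n)$, where $\alpha>0$ depends only on $h$. Whether a pair is such a separation can be checked in logarithmic space.

Every component of $G-(A\cap B)$ is disjoint from $A$ or from $B$, so it has at most $(1-\alpha)n$ vertices. As long as a component with more than $2n/3$ vertices remains, repeat the procedure on that component. This ends after $O(1/\alpha)$ repetitions. The union of the deleted sets is a balanced separator of size $O(\sqrt n)$.

The number of repetitions is constant and components can be computed in logarithmic space, so the entire procedure is a walk algorithm. Lemma 14 gives both the randomized and the deterministic bound. ∎
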